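# Pairs of slaloms: a short proof that cofin can exceed additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosłanowski and Shelah proved that a σ-ideal $\mathcal I_f$ with a Borel base can have additivity $\kappa$ without being the union of an increasing chain of at most $\kappa$ smaller ideals. We give a short proof, using one ordinary finite support iteration and a pigeonhole argument. The proof rules out all chains shorter than the continuum, and it also works for the Lebesgue null ideal.

## 1. Introduction

For a σ-ideal $\mathcal I$, let $\operatorname{cofin}(\mathcal I)$ be the least limit length of a strictly increasing chain of σ-ideals with union $\mathcal I$. Define $\operatorname{cofin}^-(\mathcal I)$ in the same way using chains of ideals, so that $\operatorname{cofin}^-(\mathcal I)\le\operatorname{cofin}(\mathcal I)$. Borodulin-Nadzieja and Głąb [4] introduced cofin, proved $\operatorname{add}(\mathcal I)\le\operatorname{cofin}(\mathcal I)$, and asked whether the inequality can be strict.

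Rosłanowski and Shelah [6] answered this with the following ideal. Let $f:\omega\to\omega\setminus\{0\}$ tend to infinity, and put $\mathcal X_f=\prod_m f(m)$. Let $\mathcal S_f$ be the set of sequences $\varphi$ with $\varphi(m)\subseteq f(m)$ and $|\varphi(m)|/f(m)\to0$. The σ-ideal $\mathcal I_f$ consists of the subsets of the sets
$$[\varphi]=\{y\in\mathcal X_f: y(m)\in\varphi(m)\text{ for infinitely many }m\},\qquad\varphi\in\mathcal S_f .$$

Their main theorem [6, Theorem 3.14] assumes that $\kappa<\lambda$ are uncountable regular cardinals with $\lambda^\kappa=\lambda$. It says that a certain ${<}\lambda$-closed forcing $\mathbb Y^\lambda_\kappa$ adds a ccc iteration whose limit has a dense subset of size $\lambda$ and forces
$$\mathrm{MA}_{<\kappa}(\text{ccc}),\quad \mathrm{MA}(\sigma\text{-centered}),\quad 2^{\aleph_0}=\lambda,\quad \operatorname{add}(\mathcal I_f)=\kappa,\quad \operatorname{cofin}^-(\mathcal I_f)\ge\kappa^+ .$$
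I know of no other proof in the literature. We prove the following, where $\mathcal N$ is the null ideal.

**Theorem A.** *Let $\kappa<\lambda$ be uncountable regular cardinals with $\lambda^{<\lambda}=\lambda$. There is a ccc poset with a dense subset of size $\lambda$ which forces, for both $\mathcal I=\mathcal I_f$ and $\mathcal I=\mathcal N$,*
$$\begin{gathered}\mathrm{MA}_{<\kappa}(\text{ccc}),\qquad \mathrm{MA}(\sigma\text{-centered}),\qquad 2^{\aleph_0}=\lambda,\\ \operatorname{add}(\mathcal I)=\kappa,\qquad \operatorname{cofin}^-(\mathcal I)=\operatorname{cofin}(\mathcal I)=\lambda .\end{gathered}\tag{1}$$

This gives the consistency result of [6] for all their $\kappa,\lambda$. If $\lambda=\kappa^+$, the two hypotheses coincide. In general, first add a Cohen subset of $\lambda$. That forcing is ${<}\lambda$-closed and forces $\lambda^{<\lambda}=\lambda$.

**What is simpler.** The proof in [6] treats one chain at a time. It takes a set outside each ideal of the chain, splits it in two with a Cohen real, selects a half that is still outside the ideal, and covers all the selected halves generically. The selection depends on a name for the whole chain, and this is why the iteration is itself forced. The main technical step [6, Lemma 3.13] shows that the covering forcing preserves a specially designed property of iterations.

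We keep the idea of splitting in two, but make no selection. Given $\mu$ sets in the ideal, we add $\mu^+$ sets in the ideal so that each pair of new sets covers a prescribed old one. By the pigeonhole principle, this defeats all relevant chains at once (Lemma 2). The forcing that does it has precalibre $\kappa$ (Lemma 3). So ordinary bookkeeping and standard preservation facts suffice, and no name for a chain is ever considered.

Lemmas 2 and 3 are the new ingredients. The proof of Theorem A ends in Section 4, and two supplements follow.

- Section 5 shows that the particular iteration added by $\mathbb Y^\lambda_\kappa$ also forces (1). This recovers [6, Theorem 3.14] in its literal form, with $\lambda$ in place of $\kappa^+$.
- Section 6 forces $\operatorname{add}(\mathcal N)<\operatorname{cofin}(\mathcal N)<\operatorname{cof}(\mathcal N)$. This answers [6, Problem 4.1] for the null ideal.

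Theorem A with $\kappa=\aleph_1$ and $\lambda=\aleph_{\omega+1}$ also answers [6, Problem 4.2], which asks whether the gap for $\mathcal I_f$ can be infinite.

**Conventions.** Stronger conditions are smaller. We use the basic theory of Martin's axiom and finite support iterations as in [3, 5]. Throughout, $\kappa$ is regular and uncountable.

A poset has *precalibre $\kappa$* if every $\kappa$-sequence of conditions has a centered subsequence of length $\kappa$. Here *centered* means that any finitely many terms have a common extension. All σ-centered posets and all posets of size ${<}\kappa$ have precalibre $\kappa$.

The letter $\mathcal I$ denotes either $\mathcal I_f$ or $\mathcal N$. When $\mathcal I=\mathcal N$, we take $f(m)=2^{m+1}$ and identify $2^\omega$ with $\mathcal X_f$ by cutting sequences into blocks. In both cases $\mathcal X_f\notin\mathcal I$, and for every $c\in\mathcal X_f$,
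$$E(c):=\{y\in\mathcal X_f:y(m)=c(m)\text{ for infinitely many }m\}\in\mathcal I .$$

## 2. Pairs of slaloms

A *slalom* is an element $S$ of $\prod_n[\omega]^{\le n}$. For $x\in\omega^\omega$, write $x\in^*S$ if $x(n)\in S(n)$ for almost all $n$. Write $x\in^*S\cup T$ if $x(n)\in S(n)\cup T(n)$ for almost all $n$.

The first lemma is the usual coding of small sets by slaloms, which goes back to Bartoszyński [2]. We need to observe that it respects unions.

**Lemma 1.** *There are maps $A\mapsto x_A$ from $\mathcal I$ to $\omega^\omega$, and $S\mapsto B(S)$ from slaloms to $\mathcal I$, such that*
$$x_A\in^*S\cup T\quad\Longrightarrow\quad A\subseteq B(S)\cup B(T).$$

*Proof.* First let $\mathcal I=\mathcal I_f$. Identify $\varphi$ with $\{(m,k):k\in\varphi(m)\}$, and put $\|\varphi\|=\sup_m|\varphi(m)|/f(m)$. For each $n$, list the finite sets of norm at most $2^{-n}$ as $(a^n_k)_{k<\omega}$. Let
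$$\psi_S=\bigcup\{a^n_k:n<\omega,\ k\in S(n)\}.$$
For every $N$, this is the union of a finite set and a set of norm at most $\sum_{n\ge N}n2^{-n}$. Hence $\psi_S\in\mathcal S_f$. Put $B(S)=[\psi_S]$.

Given $A\subseteq[\varphi]$, choose $0=m_0<m_1<\cdots$ such that $|\varphi(m)|/f(m)\le2^{-n}$ for $m\ge m_n$. Choose $x_A(n)$ so that $a^n_{x_A(n)}$ is the part of $\varphi$ over $[m_n,m_{n+1})$. If $x_A\in^*S\cup T$, then $\varphi\setminus(\psi_S\cup\psi_T)$ is finite, so $A\subseteq B(S)\cup B(T)$.

For $\mathcal N$, let $(a^n_k)_{k<\omega}$ list the clopen sets of measure at most $2^{-n}$. The set $B(S)=\limsup_n\bigcup_{k\in S(n)}a^n_k$ is null by Borel–Cantelli. Every null set $A$ is contained in the limsup of a sequence of clopen sets with summable measures. Grouping these into consecutive finite blocks gives $x_A$ with $A\subseteq\limsup_n a^n_{x_A(n)}$. The implication follows. ∎

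**Definition.** Let $\mu$ be an infinite cardinal and $\bar x=(x_\xi)_{\xi<\mu}$ a sequence in $\omega^\omega$. A *pair system* for $\bar x$ consists of slaloms $S_j$ and injections $e_j:j\to\mu$, for $j<\mu^+$, such that
$$x_{e_j(i)}\in^*S_i\cup S_j\qquad\text{for all }i<j<\mu^+ .$$

A pair system remains one in every cardinal-preserving extension.

**Lemma 2.** *If every $\mu$-sequence in $\omega^\omega$ has a pair system, then $\mathcal I$ is not the union of an increasing chain $(\mathcal J_\xi)_{\xi<\mu}$ of ideals $\mathcal J_\xi\subsetneq\mathcal I$.*

*Proof.* Suppose it is. Pick $A_\xi\in\mathcal I\setminus\mathcal J_\xi$ and a pair system for $(x_{A_\xi})_{\xi<\mu}$. For some $\zeta<\mu$, the set
$$W=\{i<\mu^+:B(S_i)\in\mathcal J_\zeta\}$$
has size $\mu^+$. Take $j\in W$ with $|W\cap j|=\mu$. Since $e_j$ is injective, there is $i\in W\cap j$ with $\xi:=e_j(i)\ge\zeta$. By Lemma 1,
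$$A_\xi\subseteq B(S_i)\cup B(S_j)\in\mathcal J_\zeta\subseteq\mathcal J_\xi ,$$
a contradiction. ∎

Pair systems are added by a variant of the usual localization forcing.

**Lemma 3.** *For every $\mu$-sequence $\bar x$ in $\omega^\omega$, there is a poset $\mathbb R(\bar x)$ of size $\mu^+$ that adds a pair system for $\bar x$ and has precalibre $\kappa$ for every regular uncountable $\kappa$. In particular, it is ccc.*

*Proof.* Fix injections $e_j:j\to\mu$, and write $y_{ij}=y_{ji}=x_{e_j(i)}$ for $i<j<\mu^+$. A condition is a triple $p=(n,F,(s_i)_{i\in F})$ with
$$n<\omega,\qquad F\subseteq\mu^+,\qquad |F|\le n,\qquad s_i\in\prod_{m<n}[\omega]^{\le m}.$$
Put $q\le p$ if $n^q\ge n^p$, $F^q\supseteq F^p$, $s^q_i$ extends $s^p_i$ for $i\in F^p$, and
$$y_{ij}(m)\in s^q_i(m)\cup s^q_j(m)\quad\text{for distinct }i,j\in F^p\text{ and }n^p\le m<n^q.\tag{2}$$
This is a partial order of size $\mu^+$.

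*Amalgamation.* Suppose that $p_1,\dots,p_k$ have the same $n$, that their sets $F_1,\dots,F_k$ form a Δ-system with root $R$, and that they agree on $s_i$ for $i\in R$. Put $F=\bigcup_lF_l$ and take any $N\ge\max(n,|F|)$. Let
$$K(i)=R\ \text{ for }i\in R,\qquad K(i)=F_l\ \text{ for }i\in F_l\setminus R .$$
Extend each $s_i$, $i\in F$, to length $N$ by
$$s_i(m)=\{y_{ij}(m):j\in K(i)\setminus\{i\}\}\qquad(n\le m<N).$$
These sets have size at most $n\le m$, so $q=(N,F,(s_i)_{i\in F})$ is a condition. Let $i,j\in F_l$ be distinct. If both are in $R$, then $j\in K(i)$. If one of them, say $i$, is outside $R$, then again $j\in K(i)$. Thus (2) holds, and $q$ extends every $p_l$.

*Precalibre.* Given $\kappa$ conditions, pass to $\kappa$ of them whose sets $F$ form a Δ-system, with root $R$. There are only countably many possibilities for $(n,(s_i)_{i\in R})$, so $\kappa$ of the conditions agree on these data. They are centered, by amalgamation.

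*The generic slaloms.* Amalgamation with $k=1$ makes $n$ arbitrarily large without changing $F$. Once $n>|F|$, any new index $i$ can be added, with $s_i$ constantly empty. So a generic filter $G$ gives slaloms $S_i=\bigcup\{s^p_i:p\in G,\ i\in F^p\}$ for all $i<\mu^+$. Given $i\ne j$, take $p\in G$ with $i,j\in F^p$. By (2), $y_{ij}(m)\in S_i(m)\cup S_j(m)$ for all $m\ge n^p$. ∎

## 3. Two standard facts about precalibre

Both facts are well known, and we include proofs for completeness. For the same iteration argument applied to a related chain condition, see [1].

**Lemma 4.** *A finite support iteration of ccc posets with precalibre $\kappa$ has precalibre $\kappa$.*

*Proof.* The lemma follows by induction on the length from the following reduction.

> $(*)$ Let $\mathbb P_\delta$, $\delta>0$, be a finite support iteration of ccc posets whose last iterand, if there is one, is forced to have precalibre $\kappa$. Let $p_\xi\in\mathbb P_\delta$ for $\xi<\kappa$. Then for some $\alpha<\delta$, which can be taken arbitrarily large, there are $X\in[\kappa]^\kappa$ and $r_\xi\in\mathbb P_\alpha$ $(\xi\in X)$ with this property: if $v\subseteq X$ is finite and $r\in\mathbb P_\alpha$ extends all $r_\xi$, $\xi\in v$, then $r$ and the $p_\xi$, $\xi\in v$, have a common extension.

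If $\delta$ is a limit, choose $X$ so that the supports form a Δ-system. Choose $\alpha$ above its root, and put $r_\xi=p_\xi{\restriction}\alpha$. This works because the supports are disjoint from $\alpha$ on.

If $\delta=\alpha+1$, write $p_\xi=(a_\xi,\dot q_\xi)$. Some $a\in\mathbb P_\alpha$ forces that $\{\xi:a_\xi\in\dot G\}$ is unbounded in $\kappa$. Otherwise, by the ccc, a single $\xi_0<\kappa$ would be forced to be a strict bound, whereas $a_{\xi_0}$ forces the contrary. So $a$ forces that this set has a subset $\dot Z$ of size $\kappa$ on which the $\dot q_\xi$ are centered.

Let $X$ be the set of $\xi$ for which some $r_\xi\le a,a_\xi$ forces $\xi\in\dot Z$. Since $a$ forces $\dot Z\subseteq X$, we have $|X|=\kappa$. Any $r$ as in $(*)$ forces that the $\dot q_\xi$, $\xi\in v$, have a common extension $\dot q$. Then $(r,\dot q)$ is as required. ∎

**Lemma 5.** *Add a sequence of at least $\kappa$ Cohen reals $c_\xi\in\mathcal X_f$, and then force with a ccc poset of precalibre $\kappa$. In the resulting model, each $y\in\mathcal X_f$ lies outside $E(c_\xi)$ for fewer than $\kappa$ indices $\xi$.*

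*Proof.* Work in the Cohen extension. Any $\kappa$ of the $c_\xi$ form a somewhere dense set, because a closed nowhere dense set is coded using countably many of them and misses all the others.

Suppose the conclusion fails. Then there are a name $\dot y$ for a point of $\mathcal X_f$, a number $N$, and conditions $p_\xi$ for $\kappa$ many $\xi$, such that $p_\xi$ forces $\dot y(m)\ne c_\xi(m)$ for all $m\ge N$. Pass to $\kappa$ indices for which the $p_\xi$ are centered. The corresponding $c_\xi$ are somewhere dense, so at some $m\ge N$ they take every value in $f(m)$. A common extension of $f(m)$ suitable conditions $p_\xi$ leaves no possible value for $\dot y(m)$. ∎

## 4. Proof of Theorem A

Fix a regular $\lambda>\kappa$. A *task* $t$ is an object of one of two kinds, and it has an associated poset $\mathbb Q(t)$.

- $t$ is a poset on an ordinal below $\lambda$. Put $\mathbb Q(t)=t$ if $t$ is σ-centered, or is ccc and of size ${<}\kappa$. Otherwise let $\mathbb Q(t)$ be trivial.
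- $t$ is a $\mu$-sequence in $\omega^\omega$ for an infinite cardinal $\mu<\lambda$. Put $\mathbb Q(t)=\mathbb R(t)$, using injections $e_j$ fixed in the ground model.

Every task is coded by a bounded subset of $\lambda$. Every $\mathbb Q(t)$ is ccc, has precalibre $\kappa$, and has size at most $\lambda$.

Consider a finite support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\lambda}$ of ccc posets of size at most $\lambda$. Write $M_\alpha$ for the extension by $\mathbb P_\alpha$. By the ccc, every bounded subset of $\lambda$ in $M_\lambda$ lies in some $M_\alpha$ with $\alpha<\lambda$. Call the iteration *exhaustive* if it forces that, for every task $t\in M_\lambda$, there are cofinally many $\alpha$ for which $\mathbb Q_\alpha$ is $\mathbb Q(t)$ as computed in $M_\alpha$.

**Proposition 6.** *If $\lambda^{\aleph_0}=\lambda$, the limit of an exhaustive iteration is ccc, has a dense subset of size $\lambda$, and forces all of (1) except possibly $\operatorname{add}(\mathcal I)\le\kappa$.*

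*Proof.* The limit is ccc, and the usual count of names gives a dense subset of size $\lambda$ and $2^{\aleph_0}\le\lambda$. Work in $M_\lambda$.

*Martin's axioms.* It suffices to consider ccc posets of size ${<}\kappa$ with fewer than $\kappa$ dense sets, and σ-centered posets of size ${<}\lambda$ with fewer than $\lambda$ dense sets. We may assume that the poset is a task. The poset, the dense sets and, in the second case, a partition into countably many centered sets all lie in some $M_\alpha$, $\alpha<\lambda$. The ccc passes down to the intermediate models. So the poset is an iterand at a later stage, which supplies the required filter. This proves both axioms, together with $2^{\aleph_0}=\lambda$.

*The bound $\operatorname{add}(\mathcal I)\ge\kappa$.* A classical consequence of $\mathrm{MA}_{<\kappa}(\text{ccc})$ is that, for any family of fewer than $\kappa$ elements $x$ of $\omega^\omega$, a single slalom $S$ satisfies $x\in^*S$ for all of them. (Apply the axiom to the σ-linked localization forcing; see [3].) Now use Lemma 1 with $T=S$.

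*The bound $\operatorname{cofin}^-(\mathcal I)\ge\lambda$.* For each infinite cardinal $\mu<\lambda$, every $\mu$-sequence in $\omega^\omega$ is a task. It therefore has a pair system, by Lemma 3. A chain of limit length $\gamma<\lambda$ has a cofinal subchain of length $\operatorname{cf}\gamma$, so Lemma 2 applies.

*The bound $\operatorname{cofin}(\mathcal I)\le\lambda$.* Call the sets $[\varphi]$ *basic* if $\mathcal I=\mathcal I_f$, and the null $G_\delta$ sets *basic* if $\mathcal I=\mathcal N$. For $\alpha<\lambda$, let $\mathcal J_\alpha$ be the σ-ideal generated by the basic sets coded in $M_\alpha$. These ideals increase and have union $\mathcal I$.

By the ccc, each member of $\mathcal J_\alpha$ is contained in a single basic set coded in $M_\alpha$, and so it misses a point of $\mathcal X_f\cap M_\alpha$. But a later stage adds a Cohen real $c$ over $M_\alpha$, and $\mathcal X_f\cap M_\alpha\subseteq E(c)$. Thus $\mathcal J_\alpha\ne\mathcal I$, and we can pass to a strictly increasing cofinal subchain. ∎

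*Proof of Theorem A.* Let $\mathbb Q_0$ add $\kappa$ Cohen reals $c_\xi$. Up to equivalence, this forcing does not depend on the space $\mathcal X_f$ in which we take them. Since $\lambda^{<\lambda}=\lambda$, at each stage there are only $\lambda$ nice names for bounded subsets of $\lambda$. The usual bookkeeping therefore gives an exhaustive iteration in which every iterand after $\mathbb Q_0$ has the form $\mathbb Q(t)$.

By Lemma 4, applied in $M_1$, the rest of the iteration has precalibre $\kappa$. By Lemma 5, the $\kappa$ sets $E(c_\xi)$ cover $\mathcal X_f$ in $M_\lambda$. Hence $\operatorname{add}(\mathcal I)\le\kappa$, and Proposition 6 gives everything else. ∎

## 5. The generic iteration of Rosłanowski and Shelah

This section is needed only to recover the wording of [6, Theorem 3.14], which refers to a particular iteration. We recall its definition.

As in [6], assume that $f,g$ are strictly increasing, $2<g(m)<f(m)$, and $g(m)/f(m)\le1/(m+1)$. A condition in $\mathbb Q_0^\kappa$ is a finite partial function from $\kappa$ to $\prod_{m<n}[f(m)]^{g(m)}$, for some $n$. Conditions are ordered by coordinatewise extension. This poset adds sequences $\nu_\xi\in\mathcal S_f$ for $\xi<\kappa$.

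A *Y-iteration* is a finite support iteration of length at most $\lambda$, of ccc posets of size at most $\lambda$, which starts with $\mathbb Q_0^\kappa$ and whose limit satisfies:

> (Y) Given $n<\omega$, conditions $p_\xi$ and distinct ordinals $\delta_\xi<\kappa$ $(\xi<\kappa)$, there are $m>n$, a finite $v\subseteq\kappa$ with $|v|\ge f(m)/(2g(m))$, and a common extension of the $p_\xi$, $\xi\in v$, which decides the sets $\nu_{\delta_\xi}(m)$, $\xi\in v$, and makes them pairwise disjoint.

The poset $\mathbb Y^\lambda_\kappa$ consists of the Y-iterations of length ${<}\lambda$ in $\mathcal H(\beth_\lambda^+)$, ordered by end-extension. The restriction to $\mathcal H(\beth_\lambda^+)$ only makes this a set, and we respect it by using nice names.

**Theorem B.** *Let $\kappa<\lambda$ be uncountable regular cardinals with $\lambda^\kappa=\lambda$, and let $H\subseteq\mathbb Y^\lambda_\kappa$ be generic over $V$. In $V[H]$, the limit of $\bigcup H$ is ccc, has a dense subset of size $\lambda$, and forces (1).*

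*Proof.* Steps 1 and 4 are routine verifications that follow [6].

*Step 1: $\mathbb Q_0^\kappa$ satisfies (Y).* Extend and thin out the $p_\xi$ so that $\delta_\xi\in\operatorname{dom}p_\xi$, all values have the same length $m>n$, and the domains form a Δ-system on whose root the conditions agree. Let $v$ consist of $\lfloor f(m)/g(m)\rfloor$ of the remaining indices. Extend $\bigcup_{\xi\in v}p_\xi$ by one level, giving disjoint values to the coordinates $\delta_\xi$, $\xi\in v$.

*Step 2: (Y) is preserved at limits, and by appending a ccc poset of precalibre $\kappa$.* Given $n$ and $(p_\xi,\delta_\xi)_{\xi<\kappa}$, take $\alpha\ge1$, $X$ and $r_\xi$ from $(*)$. Apply (Y) in $\mathbb P_\alpha$ to $(r_\xi,\delta_\xi)_{\xi\in X}$, obtaining $m$, $v$ and a condition $r$. A common extension of $r$ and the $p_\xi$, $\xi\in v$, is as required.

It follows that $\mathbb Y^\lambda_\kappa$ is ${<}\lambda$-closed, so it adds no sequences of ordinals of length ${<}\lambda$. Hence, in $V[H]$, we have $\lambda^{\aleph_0}=\lambda$, the members of $H$ are still Y-iterations, and $\bigcup H$ is a Y-iteration of length $\lambda$.

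*Step 3: $\bigcup H$ is exhaustive.* Every task in the final extension has a $\mathbb P_\alpha$-name $\dot t$ of size ${<}\lambda$ for some $\alpha<\lambda$. This name lies in $V$. By Step 2, any condition of $\mathbb Y^\lambda_\kappa$ extending the first $\alpha$ steps can be extended by appending $\mathbb Q(\dot t)$. By genericity, this happens cofinally often in $\bigcup H$. The poset $\mathbb Q(t)$ is computed in the same way with or without $H$, since the two intermediate models have the same bounded subsets of $\lambda$. So Proposition 6 applies.

*Step 4: $\operatorname{add}(\mathcal I)\le\kappa$.* Note that $[\nu]\subseteq[\varphi]$, for $\nu,\varphi\in\mathcal S_f$, implies $\nu(m)\subseteq\varphi(m)$ for almost all $m$. Otherwise there would be a point that meets $\nu$ infinitely often and eventually avoids $\varphi$.

Suppose $p$ forces $\dot\varphi\in\mathcal S_f$ and $\bigcup_{\xi<\kappa}[\nu_\xi]\subseteq[\dot\varphi]$. Then there are a single $n$ and conditions $p_\xi\le p$, for $\kappa$ many $\xi$, such that $p_\xi$ forces
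$$\nu_\xi(m)\subseteq\dot\varphi(m)\quad\text{and}\quad|\dot\varphi(m)|<f(m)/2\qquad\text{for all }m>n .$$
By (Y), for some $m>n$ and some $v$, a common extension of the $p_\xi$, $\xi\in v$, forces $|\dot\varphi(m)|\ge|v|g(m)\ge f(m)/2$. This is a contradiction, so $\operatorname{add}(\mathcal I_f)\le\kappa$.

Finally, by Bartoszyński's theorem ([2], [3, Theorem 2.3.9]), $\operatorname{add}(\mathcal N)$ is the least size of a family in $\omega^\omega$ for which no slalom $S$ satisfies $x\in^*S$ for all its members $x$. So Lemma 1 gives $\operatorname{add}(\mathcal N)\le\operatorname{add}(\mathcal I_f)\le\kappa$. ∎

## 6. Three different values

**Theorem C.** *Let $\kappa<\theta<\lambda$ be uncountable regular cardinals with $\lambda^{<\lambda}=\lambda$. Some ccc poset forces, for both $\mathcal I=\mathcal I_f$ and $\mathcal I=\mathcal N$,*
$$\operatorname{add}(\mathcal I)=\kappa,\qquad\operatorname{cofin}^-(\mathcal I)=\operatorname{cofin}(\mathcal I)=\theta,\qquad\operatorname{cof}(\mathcal I)=2^{\aleph_0}=\lambda .$$

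*Proof.* Add $\lambda$ Cohen reals $c_\xi$. Then iterate $\theta$ blocks with finite support. Each block is an iteration of length $\lambda$ of posets $\mathbb Q(t)$, exhaustive over the model at its start. This is possible because $\lambda^{<\lambda}=\lambda$ is preserved throughout. In the final model, $2^{\aleph_0}=\lambda$.

Every sequence of fewer than $\theta$ reals appears before some block. The arguments of Proposition 6 therefore give $\operatorname{add}(\mathcal I)\ge\kappa$ and $\operatorname{cofin}^-(\mathcal I)\ge\theta$. The ideals $\mathcal J_\alpha$ of that proof, taken at the starts of the blocks, give $\operatorname{cofin}(\mathcal I)\le\theta$.

By Lemmas 4 and 5, each point lies outside $E(c_\xi)$ for fewer than $\kappa$ indices $\xi<\lambda$. So any $\kappa$ of these sets cover $\mathcal X_f$, and $\operatorname{add}(\mathcal I)\le\kappa$. It also follows that every set of fewer than $\lambda$ points is contained in some $E(c_\xi)$. Given fewer than $\lambda$ members of $\mathcal I$, choose a point outside each. The chosen points form a member of $\mathcal I$ that is contained in none of them. Hence $\operatorname{cof}(\mathcal I)=\lambda$. ∎
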